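\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{remark*}{Remark}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Hex}{H_{\mathrm{ex}}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Tur\'an Numbers of Linear Forests]{Tur\'an Numbers of Linear Forests for Every Number of Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(\ex(n,H)\) be the largest number of edges in an \(n\)-vertex graph with no copy of \(H\), and let \(P_l\) be the path on \(l\) vertices. Bushaw and Kettle found \(\ex(n,k\cdot P_l)\) for \(n\) exponentially large in \(l\), and conjectured that their formula already holds once \(n\) is linear in \(kl\). We determine \(\ex(n,F)\), and all extremal graphs, for every \(n\) and every disjoint union \(F\) of paths of which at least one has four or more vertices. This proves a conjecture of Yuan and Zhang in full. In particular, the formula of Bushaw and Kettle holds for all \(n\geq 2kl\).
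\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple. We write \(|G|\) and \(e(G)\) for the numbers of vertices and edges of \(G\), and identify a set of vertices with the subgraph it induces. The disjoint union and the join of \(G\) and \(H\) are \(G\cup H\) and \(G+H\), and \(k\cdot G\) consists of \(k\) disjoint copies of \(G\). The complete graph, the empty graph and the path on \(l\) vertices are \(K_l\), \(E_l\) and \(P_l\). A path is \emph{odd} or \emph{even} according to its number of vertices, and a \emph{linear forest} is a disjoint union of paths, each on at least two vertices. An \emph{end block} of a connected graph is a block containing exactly one cut vertex.

A graph is \emph{\(H\)-free} if it has no subgraph isomorphic to \(H\). The Tur\'an number \(\ex(n,H)\) is the largest number of edges in an \(H\)-free graph on \(n\) vertices, and \(\Hex(n,H)\) stands for any graph attaining it. The study of this function for paths began in 1959 with Erd\H{o}s and Gallai \cite{EG}. Faudree and Schelp \cite{FS} later found \(\ex(n,P_l)\) and its extremal graphs for all \(n\), and Kopylov \cite{Kopylov} solved the corresponding problem for connected graphs. In 2011, Bushaw and Kettle \cite{BK} determined \(\ex(n,k\cdot P_l)\) for \(k\geq2\), \(l\geq4\) and
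\[n\geq 2l+2kl\left(\lceil l/2\rceil+1\right)\binom{l}{\fl{l/2}},\]
and conjectured that a threshold of order \(kl\) suffices. Lidick\'y, Liu and Palmer \cite{LLP} extended their formula to all linear forests, again for large \(n\).

Yuan and Zhang \cite{YZ} conjectured a formula valid for all \(n\), and proved it for forests with at most one odd path. Recently, Dong, Ning, Yuan and Zhang \cite{DNYZ} completed the case of two paths. We prove the whole conjecture and find the extremal graphs. The result and its background are given in Section \ref{sec:results}. Most of the work concerns connected graphs and is done in Section \ref{sec:conn}. We pass to arbitrary graphs in Section \ref{sec:disc}.

\section{Extremal Numbers for Linear Forests}\label{sec:results}

\subsection{The Yuan--Zhang Conjecture}

Let \(F=P_{l_1}\cup\dots\cup P_{l_k}\), where \(l_1\geq\dots\geq l_k\geq2\). If \(l_1\leq3\), then \(\ex(n,F)\) is known: see \cite{EG} for matchings, \cite{CL,YZ3} for \(k\cdot P_3\), and \cite{LMY} for the mixed case. We call \(F\) \emph{admissible} if \(l_1\geq4\). Put
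\[N=\sum_i l_i,\qquad s=\sum_i\fl{l_i/2},\]
let \(r\) be the number of odd paths in \(F\), and let \(c=1\) if all the paths are odd and \(c=0\) otherwise. For admissible \(F\),
\begin{equation}\label{eq:basic}
N=2s+r,\qquad s\geq2,\qquad r\leq s-2+c.
\end{equation}

Two kinds of construction compete. The first, from \cite{BK,LLP}, is the graph \(G(n,F)=K_{s-1}+E_{n-s+1}\), with one edge added inside \(E_{n-s+1}\) if \(c=1\). It is \(F\)-free, as each \(P_{l_i}\) in it uses at least \(\fl{l_i/2}\) vertices of \(K_{s-1}\). Its number of edges is
\[g(n)=g_F(n)=(s-1)n-\binom s2+c.\]
For the second, put \(N_j=l_1+\dots+l_j\). The graphs
\begin{equation}\label{eq:cliques}
\Hex(n,P_{l_1})\quad(j=1),\qquad K_{N_j-1}\cup\Hex(n-N_j+1,P_{l_j})\quad(2\leq j\leq k)
\end{equation}
contain no \(P_{l_1}\cup\dots\cup P_{l_j}\). By \cite{FS}, \(\ex(n,P_l)=x\binom{l-1}{2}+\binom y2\) when \(n=x(l-1)+y\) and \(0\leq y<l-1\). So for each \(j\) the number of edges in \eqref{eq:cliques} is the explicit quantity
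\[f_j(n)=\binom{N_j-1}{2}+\ex(n-N_j+1,P_{l_j}).\]

Yuan and Zhang \cite{YZ} conjectured that one of these constructions is always optimal when \(l_1\geq4\) and \(l_k\geq3\). Besides the two general cases mentioned in the introduction, this had been verified for particular forests, including \(2\cdot P_5\) \cite{BiK,YZ}, \(2\cdot P_7\) \cite{LQS}, and \(3\cdot P_7\) and \(2\cdot P_3\cup P_{2l+1}\) \cite{DHZ}. Our main result proves the conjecture, and also allows components \(P_2\). (For \(n<N\) the complete graph is trivially extremal.)

\begin{thm}\label{main}
For every admissible \(F\) and every \(n\geq N\),
\[\ex(n,F)=\max\{f_1(n),\dots,f_k(n),g(n)\}.\]
Every extremal graph is \(G(n,F)\) or one of the graphs \eqref{eq:cliques}.
\end{thm}

For paths of equal length we obtain the conjecture of Bushaw and Kettle, which was proved for even \(l\) in \cite{YZ}.

\begin{cor}\label{equal}
For \(k\geq2\), \(l\geq4\) and \(n\geq kl\),
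\[\ex(n,k\cdot P_l)=\max\left\{\binom{kl-1}{2}+\ex(n-kl+1,P_l),\ g_{k\cdot P_l}(n)\right\}.\]
If \(n\geq2kl\), then \(G(n,k\cdot P_l)\) is the unique extremal graph.
\end{cor}

Both statements will follow from a theorem on connected graphs.

\begin{thm}\label{conn}
Let \(F\) be admissible, and let \(G\) be a connected \(F\)-free graph on \(n\geq N\) vertices. If \(e(G)\geq\max\left\{\binom{N-1}{2},g(n)\right\}\), then \(G=G(n,F)\).
\end{thm}

To compare the two terms of this maximum, we define
\[t=n-N+1,\qquad \theta=\frac{\binom{r+1}{2}-c}{s-1},\qquad \tau=\frac s2+r+\theta.\]
Then \((s-1)\tau=\binom{s+r}{2}-c\), which gives
\begin{equation}\label{eq:cross}
g(n)=\binom{N-1}{2}+(s-1)(t-\tau).
\end{equation}
By \eqref{eq:basic}, \(0\leq\theta\leq(r+1)/2\) and \(\tau\leq2s-1\).

\subsection{Long Paths and Cycles}

We shall use four known results. The first is due to Erd\H{o}s and Gallai \cite{EG}.

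\begin{thm}\label{EG}
Let \(l\geq2\). A \(P_l\)-free graph on \(n\) vertices has at most \((l-2)n/2\) edges. A graph on \(n\) vertices with no cycle longer than \(l\) has at most \(l(n-1)/2\) edges.
\end{thm}

The second is P\'osa's lemma, in the form used by Kopylov \cite{Kopylov}. Here \(d_P(x)\) is the number of neighbours of \(x\) on \(P\).

\begin{lem}\label{posa}
If \(P\) is a path with ends \(x,y\) in a \(2\)-connected graph, then the graph has a cycle of length at least \(\min\{|P|,d_P(x)+d_P(y)\}\).
\end{lem}

The third is a theorem of Voss and Zuluaga \cite{VZ}.

\begin{thm}\label{VZ}
Let \(C\) be a longest cycle in a \(3\)-connected graph \(G\) of minimum degree \(\delta\). If \(|C|<3\delta-3\), then \(G-C\) has no edges.
\end{thm}

The last is due to Nikiforov and Yuan \cite{NY}; see also \cite{CZ}.

\begin{thm}\label{NY}
Let \(h\geq2\), and let \(G\) be a connected \(P_{2h+3}\)-free graph on \(n\geq2h+3\) vertices with minimum degree at least \(h\). Then \(G\subseteq K_h+(K_2\cup E_{n-h-2})\), or \(G\) has the form \(K_1+j\cdot K_h\), or \(G\) is a spanning subgraph of some \(K_1+(j\cdot K_h\cup K_{h+1})\), or \(G\) consists of graphs \(K_1+i\cdot K_h\) and \(K_1+j\cdot K_h\) with their centres joined by an edge.
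\end{thm}

In each of the last three cases, \(e(G)\leq(h+1)n/2\).

\section{Connected Graphs}\label{sec:conn}

We prove Theorem \ref{conn} by induction on \(r\). As in \cite{BK}, the inductive step deletes a path which meets few edges. There, the argument rests on large common neighbourhoods, and so needs \(n\) to be large. Here we order the vertices so that each has few later neighbours, and choose a path whose edges come as early as possible.

Throughout this section \(F\) is admissible. Note that an \(F\)-free graph is also \(P_N\)-free.

\subsection{Three Lemmas}

The first lemma lets us recognise \(G(n,F)\).

\begin{lem}\label{extra}
Let \(S\) and \(I\) be disjoint sets of vertices in a connected graph \(G\), with \(|S|=s-1\) and \(|S|+|I|\geq N\). Suppose that all edges between \(S\) and \(I\) are present, and that \(e(I)\geq c\). If \(e(G-S)>c\), then \(F\subseteq G\).
\end{lem}

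\begin{proof}
If \(c=1\), fix an edge \(y_1y_2\) in \(I\). Call all other edges of \(G-S\) \emph{extra}, and choose an extra edge \(xy\) with \(y\) as close to \(S\) as possible. Then \(y\) has a neighbour \(u\in S\). Indeed, otherwise \(y\notin I\), and the first edge of a shortest path from \(y\) to \(S\) is a closer extra edge.

If \(c=0\), we begin an even component of \(F\) with \(xyu\) (or just \(xy\), if it is \(P_2\)). If \(c=1\), we begin \(P_{l_1}\) with a \(P_5\) which has one vertex in \(S\) and ends in \(I\). This is \(xyuy_1y_2\) if \(xy\) and \(y_1y_2\) are disjoint. Otherwise these two edges form a \(P_3\) ending in \(I\), and we append a vertex of \(S\) and a vertex of \(I\).

Complete this component, and embed all the others, by alternating between \(S\) and \(I\), starting each new component in \(I\). The first component uses \(\fl{l_i/2}-1\) vertices of \(S\), and each other one uses \(\fl{l_i/2}\). In all we need \(s-1\) vertices in \(S\) and \(N-s+1\leq|I|\) outside it, so the embedding succeeds.
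\end{proof}

The next lemma supplies vertices of small degree. It is related to Johansson's theorem \cite{Johansson} that a connected graph on exactly \(N\) vertices with minimum degree at least \(s\) contains \(F\).

\begin{lem}\label{low}
Let \(s\geq3\), and let \(G\) be a connected \(F\)-free graph on \(n\geq N\) vertices with \(e(G)\geq g(n)\). Then \(G\) has a vertex of degree at most \(s-1\) which is not a cut vertex.
\end{lem}

\begin{proof}
Suppose not. Recall from \eqref{eq:basic} that \(N\leq3s-1\).

\underline{Case 1:} \(G\) is \(2\)-connected. The graph \(G+K_1\) is \(3\)-connected and has minimum degree at least \(s+1\). A longest path \(P\) of \(G\) gives a longest cycle of \(G+K_1\), of length at most \(N<3s\). By Theorem \ref{VZ}, \(G-P\) has no edges.

Lay the components of \(F\) along \(P\) one after another, from its first vertex and without gaps, subject to one rule. If the next component is odd, and the first unused vertex of \(P\) has an unused neighbour outside \(P\), then the component starts at that neighbour. As \(G\) is \(F\)-free, \(P\) runs out with some component unfinished. Since \(n\geq N\), some \(z\notin P\) is still unused.

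The vertex \(z\) is adjacent to neither end of \(P\), nor to two consecutive vertices of \(P\). Consider the segment of \(P\) used by a component \(P_l\). If \(l\) is odd and the component starts on \(P\), then its first vertex is not adjacent to \(z\), and we discard that vertex. What remains has at most \(2\fl{l/2}\) vertices, and so contains at most \(\fl{l/2}\) neighbours of \(z\). For the unfinished component it has at most \(2\fl{l/2}-1\) vertices, of which the last (if any) is an end of \(P\), so it contains at most \(\fl{l/2}-1\) neighbours. Thus \(z\) has degree at most \(s-1\), a contradiction.

\underline{Case 2:} \(G\) has a cut vertex. In an end block \(B\) with cut vertex \(v\), all other vertices have degree at least \(s\), so \(B\) contains a \(P_{s+1}\) starting at \(v\). Any cycle can be linked to such a path in an end block not containing the cycle. Hence all cycles have length at most \(N-1-s\leq2s-2\). By Theorem \ref{EG}, each block on \(b\) vertices has at most \((s-1)(b-1)\) edges.

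Take a longest path in an end block \(B\). After a rotation, if necessary, neither end is the cut vertex. By Lemma \ref{posa} and our bound on cycle lengths, \(B\) has a cycle with as many vertices as this path, and such a cycle must span \(B\). So \(s+1\leq b=|B|\leq2s-2\), and
\[(s-1)(b-1)-e(B)\geq\tfrac12(b-1)(2s-2-b)\geq\tfrac12s(2s-2-b).\]

Now take two end blocks \(B_1,B_2\). Both are Hamiltonian, so one path covers them, and \(|B_1|+|B_2|\leq N\). If \(|B_1|+|B_2|\leq3s-2\), then
\[e(G)\leq(s-1)(n-1)-\tfrac12s(s-2)<g(n),\]
a contradiction. Otherwise \(|B_1|+|B_2|=N=3s-1\). Then \(F=P_5\cup(s-2)\cdot P_3\), and the two blocks share their cut vertex and together contain \(P_{N-1}\). As \(n\geq N\), there is a third end block. It contains a \(P_3\) disjoint from \(B_1\) and \(B_2\), so \(F\subseteq G\), again a contradiction.
\end{proof}

The third lemma shows that subgraphs of large minimum degree are small. Its proof is Kopylov's disintegration argument \cite{Kopylov}.

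\begin{lem}\label{core}
Let \(G\) satisfy the hypotheses of Theorem \ref{conn}. If \(H\subseteq G\) has minimum degree at least \(\fl{N/2}\), then \(|H|\leq s+r+2\theta/3\).
\end{lem}

\begin{proof}
Add edges to \(G\) to obtain an edge-maximal \(P_N\)-free graph \(G^*\), and join a new vertex \(\infty\) to all its vertices. The resulting graph \(\widehat G\) is \(2\)-connected and has no cycle longer than \(N\). By maximality, any two nonadjacent vertices are joined in \(\widehat G\) by a path on more than \(N\) vertices. By Lemma \ref{posa}, the ends of any path \(P\) in \(\widehat G\) on more than \(N\) vertices satisfy
\begin{equation}\label{eq:posa}
d_P(x)+d_P(y)\leq N.
\end{equation}

Suppose \(V(H)\) is not a clique of \(G^*\). Then a longest path with both ends in \(V(H)\cup\{\infty\}\) has more than \(N\) vertices. It contains all neighbours of its ends in this set, at least \(\fl{N/2}+1\) for each end, contradicting \eqref{eq:posa}. So \(V(H)\) lies in a maximal clique \(K\) of \(G^*\). Write \(|K|=N-1-j\). Then \(j\geq1\) as \(G^*\) is connected, and \(|K|\geq j+2\) as \(|K|>N/2\).

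We claim that every \(W\) with \(K\subsetneq W\subseteq V(G)\) has a vertex outside \(K\) with at most \(j\) neighbours in \(W\), in the graph \(G^*\). If not, take a longest path \(P\) with one end \(x\in K\cup\{\infty\}\) and the other end \(y\in W\cup\{\infty\}\). The maximality of \(K\) gives \(|P|>N\). But \(d_P(x)\geq|K|\) and \(d_P(y)\geq j+2\), contradicting \eqref{eq:posa}.

Deleting the vertices outside \(K\) one at a time now gives
\[e(G)\leq\binom{N-1-j}{2}+j(t+j)=\binom{N-1}{2}+j\left(t-N+\tfrac32(j+1)\right).\]
If \(j\geq s-1\), then \(|K|\leq s+r\) and we are done. Otherwise, by \eqref{eq:cross},
\[e(G)-\binom{N-1}{2}\geq\max\{0,(s-1)(t-\tau)\}\geq j(t-\tau).\]
Hence \(\frac32(j+1)\geq N-\tau=\frac32s-\theta\), and \(|K|\leq s+r+2\theta/3\).
\end{proof}

\subsection{At Most One Odd Path}\label{sec:base}

\begin{proof}[Proof of Theorem \ref{conn} for \(r\leq1\)]
If \(s=2\), then \(F\) is \(P_4\) or \(P_5\). A connected \(P_4\)-free graph on at least four vertices is a star. A connected \(P_5\)-free graph with \(n\geq5\) vertices and at least \(n\) edges has a cycle. This must be a triangle, and all other vertices must be leaves attached to a single vertex of it. In both cases \(G=G(n,F)\).

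Let \(s\geq3\), so that \(\theta=(r-c)/(s-1)\leq1/2\). By Lemma \ref{core}, a subgraph of minimum degree at least \(s\) can exist only if \(r=1\), and is then \(K_{s+1}\). Repeatedly deleting vertices of degree at most \(s-1\), we see that
\begin{equation}\label{eq:her}
e(H)\leq(s-1)|H|-\binom s2+r\quad\text{for all }H\subseteq G\text{ with }|H|\geq s-1.
\end{equation}
Taking \(H=G\), and using \(e(G)\geq\binom{N-1}{2}\) and \eqref{eq:cross}, gives \(t\geq s/2+r\). In particular \(n\geq N+1\geq2s+1\).

Write \(S_m^+=K_{s-1}+(K_2\cup E_{m-s-1})\). For \(m\geq2s+1\) we have \((s-1)m-\binom s2>sm/2\). So by Theorem \ref{NY}, a connected subgraph of \(G\) with \(m\geq2s+1\) vertices, at least \(g(m)\) edges and minimum degree at least \(s-1\) is contained in \(S_m^+\).

Suppose some vertex \(v\) has degree at most \(s-2\). Then \eqref{eq:her} forces \(r=1\) and \(c=0\), and holds with equality for \(G-v\). Applying \eqref{eq:her} to subgraphs of \(G-v\) shows first that \(G-v\) has minimum degree at least \(s-1\), and then that it is connected. Thus \(G-v=S^+_{n-1}\), which contains \(F\) by Lemma \ref{extra}.

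So \(G\) has minimum degree at least \(s-1\), and is obtained from \(S_n^+\) by deleting at most \(1-c\) edges. If \(G\neq G(n,F)\), then \(c=0\), the edge outside \(K_{s-1}\) is present, and all but at most one of the vertices outside \(K_{s-1}\) are joined to all of it. As \(n-1\geq N\), Lemma \ref{extra} gives \(F\subseteq G\), a contradiction.
\end{proof}

\subsection{Several Odd Paths}

Now let \(r\geq2\), and let \(G\) satisfy the hypotheses of Theorem \ref{conn}. Let \(P_l\), with \(l=2a+1\), be a shortest odd component of \(F\). Then
\begin{equation}\label{eq:par}
s\geq3,\qquad s\geq ar+1-c,\qquad 0<\theta\leq\frac{r+1}{2a-1},
\end{equation}
where the last bound uses \(s-1\geq r(a-\frac12)\). If \(s=3\), then \(F=P_5\cup P_3\).

Let \(F'\) be \(F\) with this component removed. It is admissible, and we mark its parameters with primes. Thus \(s'=s-a\geq\max\{a,2\}\), \(r'=r-1\) and \(c'=c\). With \(n'=n-l=N'-1+t\), we have
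\begin{equation}\label{eq:diff}
g(n)-g'(n')=an'+\binom a2+(a+1)(s-1).
\end{equation}
Put
\[\sigma=\max\{0,\tau-t\},\qquad\beta=\tfrac12\max\{1,a-1\}.\]
Then \(e(G)\geq g(n)+(s-1)\sigma\) by \eqref{eq:cross}, and \(\beta<s'-1\).

Order the vertices as \(v_1,\dots,v_n\), where \(v_i\) has least degree among the non-cut vertices of \(G_i=G-\{v_1,\dots,v_{i-1}\}\). Every \(G_i\) is connected. Write \(\iota(v_i)=i\), and let \(d^+(v)\) be the number of neighbours of \(v\) later than \(v\). Repeated use of Lemma \ref{low} gives
\begin{equation}\label{eq:first}
d^+(v_i)\leq s-1\quad\text{for }i\leq t.
\end{equation}
If \(d^+(v_i)\geq\fl{N/2}\), then \(i>t\), so \(|G_i|<N\). In this case \(G_i\) has no cut vertex, as two end blocks would cover at least \(2\fl{N/2}+1\) vertices. So Lemma \ref{core} applies to \(G_i\), and
\begin{equation}\label{eq:late}
|G_i|\leq s+r+2\theta/3\quad\text{whenever }d^+(v_i)\geq\fl{N/2}.
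\end{equation}

Since \(e(G)>(s-1)n/2\geq(l-2)n/2\), the graph \(G\) contains \(P_l\). Let \(U\) be the shortest initial segment of the ordering which contains \(P_l\), and let \(w\) be its last vertex. Give a path \(x_1\dots x_l\) the \(l\) \emph{labels}
\[\iota(x_1),\quad\min\{\iota(x_1),\iota(x_2)\},\quad\dots,\quad\min\{\iota(x_{l-1}),\iota(x_l)\},\]
and let its \emph{weight} be the sum of \(3^\lambda\) over these labels \(\lambda\). Fix a path \(Q=x_1\dots x_l\) in \(U\) of least weight. Necessarily \(w\in Q\).

Let \(B\) consist of the \(a+1\) earliest vertices of \(Q\) in our ordering, let \(A\) consist of the other \(a\), and let \(b\) be the latest vertex of \(B\). For \(z\notin Q\), let \(\chi(z)\) count the neighbours of \(z\) on \(Q\) which lie in \(A\) or are later than \(z\). We call \(z\) \emph{full} if \(\chi(z)=a\).

\begin{lem}\label{exchange}
Every \(z\notin Q\) has \(\chi(z)\leq a\). At most one full vertex is earlier than \(b\), and every other full vertex is adjacent to all of \(A\).
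\end{lem}

\begin{proof}
If \(z\) is later than \(b\), then \(\chi(z)\) counts its neighbours in \(A\), and there is nothing to prove. So let \(z\) be earlier than \(b\). Then \(z\in U\), and \(\chi(z)=|L|\), where \(L\) is the set of later neighbours of \(z\) on \(Q\).

If \(x_1\in L\), put \(z\) in front of \(x_1\). If \(x_j,x_{j+1}\in L\), put \(z\) between them. In either case, also delete \(x_l\). This removes a label greater than \(\iota(z)\), and the only new labels are two copies of \(\iota(z)\). The weight decreases, which is impossible. So \(L\) contains neither \(x_1\) nor two consecutive vertices, and \(|L|\leq a\).

If \(z\) is full, it follows that for some \(0\leq i\leq a\),
\[L=\{x_2,x_4,\dots,x_{2i}\}\cup\{x_{2i+3},x_{2i+5},\dots,x_{2a+1}\}.\]
At least \(a+1\) vertices of \(Q\) are later than \(z\), so one of them, say \(x_j\), is not in \(L\). If all neighbours of \(x_j\) along \(Q\) were in \(L\), then replacing \(x_j\) by \(z\) would decrease the weight. Hence \(i<a\) and \(j\in\{2i+1,2i+2\}\). In particular \(x_l\in L\).

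Replacing the pair \(x_{2i+1}x_{2i+2}\) by \(z\) gives a path on \(l-1\) vertices ending at \(x_l\). This removes a label greater than \(\iota(z)\), and the new labels are two copies of \(\iota(z)\). Suppose a second full vertex \(z'\) is earlier than \(z\). Then \(z'\) is also adjacent to \(x_l\), and we may append it. As \(2\cdot3^{\iota(z)}+3^{\iota(z')}<3^{\iota(z)+1}\), the resulting \(P_l\) has smaller weight than \(Q\), a contradiction.
\end{proof}

We can now show that \(Q\) meets few edges. Let \(Z\) be the set of vertices outside \(Q\) with no neighbour on \(Q\).

\begin{lem}\label{cheap}
We have \(e(G-Q)-(a-1)|Z|\geq g'(n')+(s-2)\sigma\). If equality holds, then every vertex outside \(Q\) is full.
\end{lem}

\begin{proof}
An edge meeting \(Q\) lies inside \(A\), or has its earlier end in \(B\), or is counted by some \(\chi(z)\). Let \(\nu\) be the number of vertices outside \(Q\) which are not full. Then \(\sum_z\chi(z)+(a-1)|Z|\leq an'-\nu\). So, by \eqref{eq:diff},
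\[e(G-Q)-(a-1)|Z|\geq g'(n')+(s-1)\sigma-\varepsilon,\]
where
\[\varepsilon=\sum_{x\in B}\bigl(d^+(x)-s+1\bigr)-\nu.\]
If \(\iota(b)\leq t\), then \(\varepsilon\leq-\nu\) by \eqref{eq:first}, and the lemma follows. So let \(\iota(b)>t\). We show that \(\varepsilon<\tau-t\), which gives the inequality strictly.

For any \(i\leq\iota(b)\), Lemma \ref{exchange} shows that all but at most one of \(v_1,\dots,v_{i-1}\) either lie in \(B\) or are counted by \(\nu\). Therefore
\begin{equation}\label{eq:eps}
\varepsilon\leq\sum_{x\in B}\bigl(d^+(x)-s+1+\mathbf 1_{\iota(x)<i}\bigr)-(i-2).
\end{equation}

\underline{Case 1:} \(d^+(x)<\fl{N/2}\) for all \(x\in B\). Take \(i=t+1\). By \eqref{eq:first} and \(r\geq2\), each summand in \eqref{eq:eps} is at most \(r/2\). So
\[\varepsilon+t\leq\tfrac12(a+1)r+1\leq\tfrac12(s+r)+1<\tau.\]

\underline{Case 2:} some vertex of \(B\) has \(d^+\geq\fl{N/2}\). Let \(v_i\) be the earliest one, and write \(|G_i|=s+r+u\). Then \(u\leq2\theta/3\) by \eqref{eq:late}, and \(i-2=t+s-2-u\). In \eqref{eq:eps}, the summand of \(v_i\) is at most \(r+u\), and those of later vertices are at most \(r+u-1\). Those of earlier vertices are at most \(\fl{r/2}+1\). This is at most \(r+u\) since \(|G_i|>\fl{N/2}\), and at most \(r+u-1\) if \(u\geq1\). Hence
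\[\varepsilon+t-\tau\leq ar+(a+2)u-\theta+2-\tfrac32s-a\cdot\mathbf 1_{u\geq1}.\]

If \(u\leq0\), this is negative, because \(\theta>0\) and \(ar+2\leq\frac32s\). (For \(s\geq4\) use \(ar\leq s\); for \(s=3\) we have \(ar=2\).) If \(u\geq1\), it is at most
\[a(r-1)+2+\tfrac13(2a+1)\theta-\tfrac32s.\]
For \(a=1\) this is negative, as \(r+1\leq s\) and \(\theta<s/2\) by \eqref{eq:basic}. For \(a\geq2\) it is negative, as \(a(r-1)+2\leq s\) and, by \eqref{eq:par},
\[\tfrac13(2a+1)\theta\leq\tfrac59(r+1)<r\leq s/2.\qedhere\]
\end{proof}

The graph \(G-Q\) need not be connected. The next lemma shows that we can pass to a connected graph at a cost of \(\beta\) edges for each vertex discarded.

\begin{lem}\label{remainder}
There is a connected \(F'\)-free subgraph \(M\subseteq G\) on \(n'-\rho\) vertices, for some \(\rho\geq0\), such that
\begin{equation}\label{eq:M}
e(M)+\beta\rho\geq g'(n')+(s-2)\sigma.
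\end{equation}
Moreover, either the inequality is strict, or \(M\) is a component of \(G-Q\) and every vertex outside \(Q\) is full.
\end{lem}

\begin{proof}
Let \(M_0\) be the component of \(G-Q\) containing the connected graph \(G-U\), or any component if \(U=V(G)\). Let \(R\) be the rest of \(G-Q\), and put \(D=G-M_0\). Then \(D\subseteq U\), so \(D-w\) is \(P_l\)-free. If \(a=1\), then \(e(R)\leq|R|/2\), and we may take \(M=M_0\) by Lemma \ref{cheap}. So let \(a\geq2\).

\underline{Case 1:} every \(P_{a+1}\) in \(R\) has both ends in \(Z\). Each component of \(R\) has a vertex outside \(Z\). So \(R\) has no cycle longer than \(a\), since every vertex in the component of such a cycle is an end of a \(P_{a+1}\). While a \(P_{a+1}\) remains in \(R\), delete an end of a longest remaining path. This vertex lies in \(Z\). Its remaining neighbours all lie on the path, so there are at most \(a-1\) of them. Applying Theorem \ref{EG} to what is left, we get \(e(R)\leq(a-1)|Z|+\beta|R|\). Again \(M=M_0\) will do, by Lemma \ref{cheap}.

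\underline{Case 2:} some \(P_{a+1}\) in \(R\) has an end adjacent to a vertex \(x\in Q\). Let \(Q_1\) be a subpath of \(Q\) on \(a\) vertices starting at \(x\). Then \(R\) and \(Q_1\) together contain \(P_l\). The other \(a+1\geq3\) vertices of \(Q\) form at most two subpaths, and at most one of these is a single vertex. Let \(Y\) be the union of those subpaths which have a neighbour in \(M_0\), so that \(e(Y)\geq(|Y|-1)/2\).

Let \(M\) be induced by \(M_0\) and \(Y\). It is connected and \(F'\)-free, and \(\rho=|R|-|Y|\geq0\). An edge not in \(M\) either joins \(M_0\) to \(Q_1\), or lies in \(D\) but not in \(Y\). There are at most \(a|M_0|\) edges of the first kind. By Theorem \ref{EG},
\begin{equation}\label{eq:D}
e(D)\leq(|D|-1)+\tfrac12(l-2)(|D|-1)=a(2a+1)+\left(a+\tfrac12\right)|R|.
\end{equation}
Using \eqref{eq:diff}, we obtain
\begin{align*}
e(G)-e(M)&\leq an'+a(2a+1)+\tfrac12(\rho+1)\\
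&=g(n)-g'(n')+\tfrac12(\rho+1)-(a+1)\left(s-1-\tfrac32a\right).
\end{align*}
As \(s\geq2a\), we have \(s-1-\frac32a\geq\frac12\) unless \(a=2\) and \(s=4\). So \eqref{eq:M} holds strictly, except possibly when \(F=2\cdot P_5\).

For \(F=2\cdot P_5\) it suffices to improve our count by one edge. A connected \(P_5\)-free graph \(C\neq K_4\) has at most \(\frac32|C|-1\) edges. This is clear for \(|C|\leq4\), and otherwise \(e(C)\leq|C|\), as seen in Section \ref{sec:base}. So \eqref{eq:D} improves by one unless \(D-w\) is a union of copies of \(K_4\), all joined to \(w\). There are then at least two copies, as \(|D|\geq8\). The bound \(a|M_0|\) improves by one unless \(Q_1\) is completely joined to \(M_0\). If neither improves, then one \(K_4\) forms a \(P_5\) with a vertex of \(M_0\), and another forms a \(P_5\) with \(w\). This is impossible, as \(G\) is \(F\)-free.
\end{proof}

We can afford this cost because \(\tau'\) is sufficiently far below \(\tau\).

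\begin{lem}\label{margin}
\((s'-1)(\tau-\tau')>\beta\tau\).
\end{lem}

\begin{proof}
From the definitions, \((s'-1)(\tau-\tau')=\frac12(s-a-1)(a+2)+r-a\theta\). Let \(\Delta=4\bigl((s'-1)(\tau-\tau')-\beta\tau\bigr)\).

If \(a=1\), then \(\Delta=5s-12+2r-6\theta\). For \(s=3\) this equals \(1\). For \(s\geq4\), the bounds \(\theta\leq(r+1)/2\) and \(r\leq s-1\) give \(\Delta\geq4s-14>0\).

If \(a\geq2\), then by \eqref{eq:par},
\begin{align*}
\Delta&=(a+5)s-2(a+1)(a+2)+(6-2a)r-(6a-2)\theta\\
&\geq(r-2)(a^2+3a+6)+8+(1-c)(a+5)-(6a-2)\theta.
\end{align*}
Here \((6a-2)\theta\leq\frac{10}{3}(r+1)\), so \(\Delta>0\) if \(r\geq3\) or \(c=0\). If \(r=2\) and \(c=1\), then \(\theta\leq2/(2a-1)\), and \(\Delta\geq8-\frac{20}{3}>0\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{conn} for \(r\geq2\)]
Take \(M\) as in Lemma \ref{remainder}. We have \(s-2\geq s'-1>\beta\) and \(t+\sigma\geq\tau\). So \eqref{eq:M}, the identity \eqref{eq:cross} for \(F'\), and Lemma \ref{margin} give
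\[e(M)+\beta\rho\geq\binom{N'-1}{2}+(s'-1)(t+\sigma-\tau')>\binom{N'-1}{2}+\beta t.\]
That is, \(e(M)>\binom{N'-1}{2}+\beta(|M|-N'+1)\). As \(\beta\leq(N'-1)/2\), the right-hand side is at least \(\binom{|M|}{2}\) when \(|M|\leq N'-1\). Hence \(|M|\geq N'\) and \(e(M)>\binom{N'-1}{2}\). Also, by \eqref{eq:M},
\[e(M)\geq g'(|M|)+(s'-1-\beta)\rho+(s-2)\sigma.\]

By induction, \(M=G(|M|,F')\). Therefore \(\rho=\sigma=0\) and equality holds in \eqref{eq:M}. So \(G-Q=G(n',F')\), every vertex outside \(Q\) is full, and \(t\geq\tau>a+2\). Let \(S'\) be the clique \(K_{s'-1}\) of \(G(n',F')\), and let \(I\) be the set of its other vertices. Then \(|I|=t+s'+r'\geq a+6\). By Lemma \ref{exchange}, all vertices of \(I\) with at most one exception are adjacent to all of \(A\).

Suppose that some \(x\in B\) has a neighbour \(z\in I\). Choose \(a+1\) vertices of \(I\), avoiding \(z\), the exceptional vertex, and the edge inside \(I\) if there is one. Together with \(A\) they span a \(P_l\). The other \(n'-a-1\geq N'\) vertices of \(G-Q\), together with \(x\), contain \(F'\) by Lemma \ref{extra}. This is impossible.

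So there are no edges between \(B\) and \(I\). Being full, every vertex of \(I\) is therefore adjacent to all of \(S=A\cup S'\). Since \(|S|=s-1\) and \(|S|+|I|=n-a-1\geq N\), Lemma \ref{extra} gives \(e(G-S)=c\). Thus \(G\subseteq G(n,F)\), and equality follows from \(e(G)\geq g(n)\).
\end{proof}

\section{Arbitrary Graphs}\label{sec:disc}

As in \cite{YZ}, we embed all but the shortest path of \(F\), and then bound the number of edges in each component separately.

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on \(k\), the case \(k=1\) being immediate. Let \(k\geq2\), and let \(G\) be extremal for \(F\). Our constructions show that \(e(G)\geq\max\{f_1(n),\dots,f_k(n),g(n)\}\), and it suffices to prove that \(G\) is one of them.

Write \(F=F^-\cup P_l\) with \(l=l_k\). Then \(F^-\) is admissible, and \(g_{F^-}(n)<g(n)\). If \(G\) is \(F^-\)-free, then by induction it is extremal for \(F^-\) and is one of the graphs \eqref{eq:cliques}.

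Otherwise fix a copy of \(F^-\), and let \(C_1,\dots,C_p\) be the components of \(G\) which meet it. Let \(F_i\) be the part of the copy in \(C_i\), and put \(m_i=|F_i|\). Then \(m_i\geq l\) and \(\sum m_i=N-l\). Each \(C_i\) is \((F_i\cup P_l)\)-free, and the other components of \(G\) are \(P_l\)-free. Call \(C_i\) \emph{large} if \(|C_i|\geq m_i+l\) and \(e(C_i)\geq\binom{m_i+l-1}{2}\), and \emph{small} otherwise.

We first modify the small components, purely in order to count edges. Replace each small \(C_i\) by a clique on \(\min\{|C_i|,m_i+l-1\}\) vertices, together with isolated vertices. This gains edges unless \(C_i\) was already that clique. Next choose a largest of these cliques, and move \(m_i\) vertices into it from the clique of each other small \(C_i\). Every such move gains edges. The part of \(G\) outside the large components has now become the disjoint union of a clique \(K_h\) and a \(P_l\)-free graph. Here \(h\leq l-1+\sum m_i\), with the sum over small \(C_i\), and \(h=0\) if none is small.

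\underline{Case 1:} no \(C_i\) is large. Then \(l\leq h\leq N-1\). A \(P_l\)-free graph has a vertex of degree at most \(l-2\), and moving this vertex into the clique gains edges. We repeat this until \(h=N-1\). The resulting graph has at most \(f_k(n)\leq e(G)\) edges, so no step can have gained an edge. Thus \(G=K_{N-1}\cup\Hex(n-N+1,P_l)\).

\underline{Case 2:} \(p=1\) and \(C_1\) is large. By Theorem \ref{conn}, \(e(C_1)\leq g(|C_1|)\), with equality only for \(G(|C_1|,F)\). The rest of \(G\) has at most \((l-2)/2<s-1\) edges per vertex. Since \(e(G)\geq g(n)\), we get \(G=C_1=G(n,F)\).

\underline{Case 3:} \(p\geq2\) and some \(C_i\) is large. For each large \(C_i\), let \(d_i\) be the value of the parameter \(s\) for \(F_i\cup P_l\). Then \(\fl{l/2}\leq d_i\leq\min\{s-1,m_i\}\). Put \(J_i=K_{d_i}+E_{|C_i|-d_i}\), a graph which contains \(F_i\cup P_l\). We claim that
\[e(C_i)<e(J_i)=d_i|C_i|-\binom{d_i+1}{2}.\]
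To see this, join \(P_l\) end to end with a component of \(F_i\). This gives an admissible forest \(F_i^*\), and \(C_i\) is \(F_i^*\)-free. Either \(F_i^*\) has \(s\)-value \(d_i\), or it has \(s\)-value \(d_i+1\) and an even component. In both cases \(G(|C_i|,F_i^*)\subseteq J_i\). If the claim failed, Theorem \ref{conn} would give \(C_i=G(|C_i|,F_i^*)=J_i\), a contradiction.

Let \(d\) be the largest of these \(d_i\). Then \(d\leq s-1\) and \(h+d\leq N-1\). Summing over the components,
\[e(G)<\psi(n),\qquad\text{where }\psi(x)=\binom h2+\sum_{j=1}^{d}(x-h-j).\]
Put \(n_0=N-1+\tau\). If \(h\geq\tau\), then
\[\psi(n_0)\leq\binom h2+\sum_{j=1}^{N-1-h}(N-1-j)=\binom{N-1}{2}.\]
If \(h<\tau\), then \(h\leq2s-1\), and so
\[\psi(n_0)\leq(s-1)h+\sum_{j=1}^{s-1}(n_0-h-j)\leq g(n_0)=\binom{N-1}{2}.\]
The linear function \(\psi\) has slope between \(0\) and \(s-1\). Hence \(\psi(n)\leq\binom{N-1}{2}\leq f_k(n)\) for \(n\leq n_0\), and \(\psi(n)\leq g(n)\) for \(n\geq n_0\). This contradicts our lower bound on \(e(G)\), so Case 3 does not occur.
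\end{proof}

\begin{proof}[Proof of Corollary \ref{equal}]
Moving vertices into the clique as in Case 1 above shows that \(f_1(n)<\dots<f_k(n)\). This gives the formula. Now let \(n\geq2kl\), so that \(t\geq N+1\). By \eqref{eq:cross} and Theorem \ref{EG},
\[g(n)-f_k(n)\geq\left(s-\frac l2\right)t-\binom{N-s}{2}.\]
If \(k\geq3\), then \(s\geq\frac25N\) and \(\frac l2\leq\frac16N\), so this is at least \((\frac7{30}-\frac9{50})N^2>0\). If \(k=2\) and \(l\neq5\), then \(s\geq\frac37N\), and it is at least \((\frac5{28}-\frac8{49})N^2>0\). For \(2\cdot P_5\) it is at least \(\frac32\cdot11-15>0\).
\end{proof}

For \(n\geq N-1+\tau\), Theorem \ref{conn} also gives the largest number of edges in a \emph{connected} \(F\)-free graph on \(n\geq N\) vertices. For \(N\leq n<N-1+\tau\) it shows only that this number is less than \(\binom{N-1}{2}\). That was enough to determine \(\ex(n,F)\), but it would be interesting to know the exact connected value in this range too.

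\end{document}
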